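\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{exam}{Example}
\numberwithin{equation}{section}

\newcommand{\co}{{\mathcal O}}
\newcommand{\bp}{{\mathbb P}}
\newcommand{\ba}{{\mathbb A}}
\newcommand{\id}{{\mathrm{id}}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title[Geometric Reductivity]{Geometric reductivity\\-- A Frobenius neighbourhood approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\section{{\bf Introduction}}

To form a quotient in Geometric Invariant Theory one needs a supply of invariant
functions. In characteristic zero they come from Weyl's theorem on complete
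reducibility. That theorem fails in characteristic $p>0$, and Mumford \cite{M}
conjectured the following substitute, which Haboush \cite{H1} proved.

{\em Every reductive group $G$ over an algebraically closed field is
{\sc geometrically reductive}: if $v\neq 0$ is a fixed vector in a finite
dimensional rational $G$-module $V$, then some homogeneous invariant polynomial
on $V$ of positive degree does not vanish at $v$.}

Finite generation of rings of invariants follows from this by Nagata's work
\cite{N}, and so does the existence of projective quotients of semi-stable loci.

The first cases were due to Oda \cite{O} ($SL(2)$ in characteristic two) and
Seshadri \cite{S1} ($GL(2)$), and Formanek and Procesi \cite{FP} treated $GL(n)$.
Haboush's proof, of which Demazure \cite{D} gives a concise account, maps $V$
equivariantly to the endomorphisms of a Steinberg module and takes the
determinant. Its difficulty lies in Steinberg's theorem that, for $q$ a power of
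$p$, the sections of the ample line bundle of weight $(q-1)\rho$ on $G/B$ form an
irreducible module (see \cite[II.3]{J}, or \cite{K} for a geometric proof). The
proofs in \cite{CPSK} and \cite{FK} use Steinberg's theorem together with
vanishing of cohomology. Sastry and Seshadri \cite{SS} avoid the Steinberg module
by constructing the quotient space first. Their argument is much longer, and
needs the Hilbert--Mumford criterion, the elimination of finite isotropies and
Keel's criterion for semi-ampleness \cite{Ke}.

We give a short proof which needs neither Steinberg's theorem nor a quotient
space. It uses no irreducible representations, character formulas or cohomology.
What it assumes about $G$ is the structure theory listed in
\S\S\,\ref{ss:conventions}.

Here is the idea. As in Haboush's proof, each vector $v$ gives a section $K_v$ of
a line bundle on $G/B\times G/B$. We expand $K_v(x,y)$ in coordinates, with $x$
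and $y$ {\em both} near the base point, and discard every monomial having an
exponent $\ge q$. The remaining coefficients form a square matrix, and our
invariant is its determinant. The group $G$ need not act on the truncated
expansions. It is enough that $B$ does, since a $B$-invariant polynomial on $V$
is $G$-invariant. When $v$ is the given fixed vector, the truncation is a single
monomial in the coordinates of $x^{-1}y$. This monomial behaves like a delta
function on the diagonal, and so the matrix is invertible.

The passage through functions on $G/T$, the weight $(q-1)\rho$ and the use of a
determinant are Haboush's ideas. Indeed, granted Steinberg's theorem, our
determinant is a constant multiple of his. What we have not seen elsewhere is the
truncation argument, which proves its invariance and non-vanishing without
knowing anything about the space of global sections. Frobenius neighbourhoods in
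$G/B$ are familiar from \cite{A}, \cite{H2} and \cite{K}. The coefficient computed
in Lemma~\ref{lem:monomial} is the one behind the Frobenius splitting of $G/B$,
due to Mehta and Ramanathan \cite{MR}, and the corresponding statement about
leading terms is in Knutson \cite{Kn}. Lemma~\ref{lem:delta} is an elementary
form of duality for the Frobenius morphism. For the relation between splittings
and the Steinberg module see \cite{MV} and \cite{LT}. We prove both lemmas
directly.

The truncation depends on the identity $(a+b)^q=a^q+b^q$. Thus, like the proof in
\cite{SS}, ours concerns fields of positive characteristic. For general base
rings see \cite{S2} and \cite{FK}.

\subsection{Conventions, Notations and Definitions}\label{ss:conventions}
The ground field $k$ is algebraically closed of characteristic $p>0$. Points are
$k$-points, groups act on the left, and $G$-modules are rational and finite
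dimensional. A reductive group is smooth and affine, but need not be connected.

Every connected reductive group is a quotient of the product of a torus and a
simply connected semi-simple group. {\em Except in Theorem~\ref{thm:main} and its
corollary, $G$ denotes such a product.} Fix a maximal torus $T$ and a Borel
subgroup $B=TU$, whose roots we call positive. Let $U^-$ be the opposite unipotent
group, $N=\dim U$, and $w_0$ the longest element of the Weyl group $W$. The
following facts are standard; see \cite{Sp} or \cite[II.1]{J}.

1) The half sum $\rho$ of the positive roots is a character of $T$. We extend it
to $B$, trivially on $U$. One has $w_0\rho=-\rho$, and
$\langle\rho,\alpha^\vee\rangle=1$ for every simple root $\alpha$.

2) The variety $G/B$ is irreducible and projective. Hence a regular function on
$G$ which is invariant under right translation by $B$ is constant.

3) For each simple root $\alpha$ there is a homomorphism $SL(2)\to G$,
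\[
\mat1z01\mapsto u_\alpha(z),\quad \mat10z1\mapsto u_{-\alpha}(z),\quad
\mat z00{z^{-1}}\mapsto\alpha^\vee(z),\quad \mat0{-1}10\mapsto n_\alpha,
\]
where $u_{\pm\alpha}$ parametrize the root subgroups and $n_\alpha$ represents the
reflection $s_\alpha$.

4) Fix a reduced expression $w_0=s_{\alpha_1}\cdots s_{\alpha_N}$, and put
$m_0=1$, $m_j=n_{\alpha_1}\cdots n_{\alpha_j}$ and $n=m_N$. The roots
$\beta_j=s_{\alpha_1}\cdots s_{\alpha_{j-1}}(\alpha_j)$ are the $N$ positive
roots, and $x_j(z)=m_{j-1}u_{-\alpha_j}(z)m_{j-1}^{-1}$ parametrizes the root
subgroup of $-\beta_j$. The map
\[(t_1,\dots,t_N)\longmapsto x_N(t_N)\cdots x_1(t_1)\]
is an isomorphism of varieties $\ba^N\to U^-$. We use the $t_j$ as coordinates on
$U^-$.

5) $G$ is the union of the sets $Un_wB$, where $n_w$ represents $w\in W$. The map
$(u,b)\mapsto unb$ is an isomorphism of $U\times B$ onto a dense open set
$\Omega$, the {\em big cell}. Consequently multiplication identifies
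$U^-\times B$ with the open set $U^-B=n^{-1}\Omega$.

\section{{\bf The Main strategy}}\label{s:main}

In this section we deduce the theorem from the existence of a function on
$V\times G\times G$ with four properties. The function is written down in
Section~\ref{s:kernel}.

\subsection{Preliminaries}\label{ss:prelim}
Let $q$ be a power of $p$, let $\co$ be the local ring of $U^-$ at the identity,
and set
\[R=k[t_1,\dots,t_N]/(t_1^q,\dots,t_N^q)=\co/(t_1^q,\dots,t_N^q).\]
This local ring is the ring of functions on the {\em Frobenius neighbourhood} of
the identity. The monomials with all exponents less than $q$ form a basis of it.
Since $(\sum f_jt_j)^q=\sum f_j^qt_j^q$, we have
\begin{equation}\label{eq:frob}
f\in\co,\quad f(1)=0\qquad\Longrightarrow\qquad f^q=0\ \text{ in }R.
\end{equation}
The same holds for $U^-\times U^-$, the point $(1,1)$ and the ring $R\otimes R$.

\begin{defi}
Let $H$ be a regular function on $G\times G$. Restrict it to $U^-\times U^-$ and
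write its class in $R\otimes R$ as $\sum c_{\mu\nu}\,t^\mu\otimes t^\nu$, with
$\mu,\nu\in\{0,\dots,q-1\}^N$. The {\em matrix of $H$} is the square matrix
$M(H)=(c_{\mu\nu})$, of size $q^N$.
\end{defi}

\subsection{Equivariant kernels}\label{ss:kernels}
Let $Z_0$ and $Z_1$ be disjoint closed $G$-stable subsets of a $G$-module $V$,
with $Z_1\neq\emptyset$. In Section~\ref{s:kernel} we shall find a power $q$ of
$p$, a character $\chi$ of $B$, and a regular function $(v,g,h)\mapsto K_v(g,h)$
on $V\times G\times G$, such that:
\begin{enumerate}
\item $K_{av}(ag,ah)=K_v(g,h)$ for $a\in G$.
\item $K_v(gb,hb')=\chi(b)\chi(b')K_v(g,h)$ for $b,b'\in B$.
\item $K_v=0$ for $v\in Z_0$.
\item $K_v$ is the same function for all $v\in Z_1$, and its matrix is
invertible.
\end{enumerate}

\subsection{Geometric Reductivity}
Grant for now that such a $K$ exists.

\begin{prop}\label{prop:invariant}
The polynomial $F(v)=\det M(K_v)$ on $V$ is $G$-invariant. It is zero on $Z_0$ and
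a non-zero constant on $Z_1$.
\end{prop}

\begin{proof}
The entries of $M(K_v)$ are polynomials in $v$ because $K$ is regular, and the
second assertion follows from (3) and (4).

Fix $b\in B$. For $x$ in a neighbourhood of $1$ in $U^-$, the point $bx$ lies in
the open set $U^-B$. So $bx=\sigma(x)c(x)$, where $\sigma$ and $c$ are morphisms
to $U^-$ and $B$ respectively, and $\sigma(1)=1$. By (1) and (2), near $(1,1)$ we
have
\begin{equation}\label{eq:transform}
K_v(x,y)=K_{bv}(bx,by)=\chi(c(x))\,\chi(c(y))\,K_{bv}(\sigma(x),\sigma(y)).
\end{equation}
Each $t_j\circ\sigma$ vanishes at $1$. By \eqref{eq:frob}, therefore, the linear
operator $f\mapsto(\chi\circ c)\cdot(f\circ\sigma)$ on $\co$ preserves the ideal
$(t_1^q,\dots,t_N^q)$. Let $S$ be the operator induced on $R$; it depends on $b$
but not on $v$. Equation \eqref{eq:transform} says that $S\otimes S$ carries the
class of $K_{bv}$ in $R\otimes R$ to that of $K_v$. In matrix terms,
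$M(K_v)=S\,M(K_{bv})\,S^{\mathsf T}$, so that
\[F(v)=(\det S)^2F(bv)\qquad(v\in V).\]
For $v\in Z_1$ we have $F(v)=F(bv)\neq0$. Hence $(\det S)^2=1$, and $F$ is
$B$-invariant.

Now for any $v\in V$ the regular function $g\mapsto F(g^{-1}v)$ is invariant
under right translation by $B$. It is therefore constant.
\end{proof}

\begin{thm}\label{thm:main}
Let $G$ be any reductive group over $k$ and $V$ a $G$-module.
\begin{enumerate}
\item[(a)] If $Z_0$ and $Z_1$ are disjoint closed $G$-stable subsets of $V$, some
$F\in k[V]^G$ equals $0$ on $Z_0$ and $1$ on $Z_1$.
\item[(b)] If $v\in V$ and $0\notin\overline{Gv}$, some homogeneous
$F\in k[V]^G$ of positive degree does not vanish at $v$. In particular $G$ is
geometrically reductive.
\end{enumerate}
\end{thm}

\begin{proof}
(a) We may suppose $Z_1\neq\emptyset$. The identity component $G^\circ$ is a
quotient of a group as in \S\S\,\ref{ss:conventions}. Applying
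Proposition~\ref{prop:invariant} to that group and rescaling, we get a
$G^\circ$-invariant polynomial $F^\circ$ with the required values. If
$G=\coprod_iG^\circ g_i$, then $F(v)=\prod_iF^\circ(g_iv)$ is $G$-invariant and
has the same values on $Z_0$ and $Z_1$.

(b) Apply (a) to $Z_0=\{0\}$ and $Z_1=\overline{Gv}$. The resulting polynomial has
no constant term, its homogeneous components are invariant, and one of them is
non-zero at $v$.
\end{proof}

Here is the theorem in the form given in \cite{SS}. A point of the space $\bp(V)$
of lines in $V$ is {\em semi-stable} if it is spanned by a vector $v$ with
$0\notin\overline{Gv}$.

\begin{cor}\label{cor:semiample}
Let $G$ be reductive, $X\subset\bp(V)$ a closed $G$-stable subscheme, and
$L=\co_X(1)$. For every semi-stable $x\in X$ there exist $m>0$ and
$s\in\Gamma(X,L^m)^G$ with $s(x)\neq0$. In particular $L$ is $G$-semi-ample on
the semi-stable locus $X^{ss}$.
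\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:main}(b) to a vector spanning $x$. The form obtained is an
invariant section of some $\co_{\bp(V)}(m)$ with $m>0$, and we restrict it to $X$.
\end{proof}

\begin{rem}
If $A$ is the homogeneous coordinate ring of $X$, the usual deductions from
geometric reductivity now apply: $A^G$ is finitely generated \cite{N}, and
$X^{ss}\to\operatorname{Proj}A^G$ is a good quotient \cite[Chapter~3]{Ne}.
\end{rem}

\section{{\bf Basic properties of the big cell}}\label{s:cell}

We construct an equation $d$ for the complement of $\Omega$, and show that the
matrix of $d(g^{-1}h)^{q-1}$ is invertible. For $SL(2)$, the function $d$ is the
lower left entry.

\subsection{The function $d$}
Define morphisms $\pi\colon\Omega\to U$ and $d\colon\Omega\to k^\times$ by
\[\pi(unb)=u,\qquad d(unb)=\rho(b)\qquad(u\in U,\ b\in B).\]
We extend $d$ to $G$ by a classical normality argument (cf.~\cite[31.4]{Hu}).

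\begin{lem}\label{lem:d}
The function $d$ extends to a regular function on $G$, and $\Omega=\{d\neq0\}$.
For $b,b'\in B$ we have
\begin{align}
d(b^{-1}gb')&=\rho(b)\rho(b')\,d(g)&&(g\in G),\label{eq:d}\\
\pi(b^{-1}gb')&\in b^{-1}\pi(g)\,T&&(g\in\Omega).\label{eq:pi}
\end{align}
\end{lem}

\begin{proof}
Let $\mathfrak u\subset\mathfrak b\subset\mathfrak g$ be the Lie algebras of $U$,
$B$ and $G$. Let $D(g)$ be the determinant, in fixed bases, of the map
$\mathfrak u\to\mathfrak g/\mathfrak b$ induced by $\operatorname{Ad}(g)$. Since
$u\in U$ acts on $\mathfrak g/\mathfrak b$ with determinant $1$, and $b\in B$ acts
on $\mathfrak u$ with determinant $\rho(b)^2$, we have $D(ugb)=\rho(b)^2D(g)$.
Also $D(n_w)\neq0$ exactly when $w$ makes every positive root negative, that is,
when $w=w_0$. So $\Omega=\{D\neq0\}$, and $d^2=D/D(n)$ on $\Omega$. As $G$ is
smooth and connected, $k[G]$ is integrally closed. Hence $d\in k[G]$, and $d$ has
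the same zeros as $D$.

Let $g=unb_0\in\Omega$, and write $b^{-1}u=u'\tau$ with $u'\in U$ and $\tau\in T$.
Then
\[b^{-1}gb'=u'\,n\,(n^{-1}\tau n)\,b_0b'.\]
This gives \eqref{eq:pi}. Since $\rho(n^{-1}\tau n)=\rho(\tau)^{-1}=\rho(b)$, it
also gives \eqref{eq:d} on $\Omega$, and hence on $G$ by density.
\end{proof}

\subsection{Restriction to the Frobenius neighbourhood}
Let $q$ be any power of $p$, and let $R$ be as in \S\S\,\ref{ss:prelim}.

\begin{lem}\label{lem:monomial}
The class of $d^{q-1}\vert_{U^-}$ in $R$ is $(t_1\cdots t_N)^{q-1}$.
\end{lem}

\begin{proof}
Conjugation by $\tau\in T$ multiplies the coordinate $t_j$ by
$\beta_j(\tau)^{-1}$, while $d(\tau x\tau^{-1})=\rho(\tau)^{-2}d(x)$ by
\eqref{eq:d}. So every monomial $t^\mu$ occurring in $d^{q-1}\vert_{U^-}$
satisfies
\[\sum_j\mu_j\beta_j=2(q-1)\rho=\sum_j(q-1)\beta_j.\]
The $\beta_j$ are positive roots, so if all $\mu_j\le q-1$, then all $\mu_j=q-1$.
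It remains to see that the coefficient of $(t_1\cdots t_N)^{q-1}$ is $1$.

For a simple root $\alpha$ and $z\neq0$, multiplying matrices in $SL(2)$ gives
\[u_{-\alpha}(z)=u_\alpha(z^{-1})\,n_\alpha\,\alpha^\vee(z)\,u_\alpha(z^{-1}).\]
Since $\rho(\alpha^\vee(z))=z$, we get
$d(gu_{-\alpha}(z))=z\,d(gu_\alpha(z^{-1})n_\alpha)$ for every $g\in G$. The left
side is a polynomial in $z$. The right side is $z$ times a polynomial in $z^{-1}$
with constant term $d(gn_\alpha)$. Therefore
\begin{equation}\label{eq:rankone}
d(gu_{-\alpha}(z))=d(g)+z\,d(gn_\alpha).
\end{equation}
For $0\le j\le N$ put
\[P_j=d\big(x_N(t_N)\cdots x_{j+1}(t_{j+1})\,m_j\big)^{q-1}\in k[t_{j+1},\dots,t_N].\]
We have $x_j(t_j)m_{j-1}=m_{j-1}u_{-\alpha_j}(t_j)$ and $m_{j-1}n_{\alpha_j}=m_j$.
So by \eqref{eq:rankone} the coefficient of $t_j^{q-1}$ in $P_{j-1}$ is $P_j$.
Hence the coefficient of $(t_1\cdots t_N)^{q-1}$ in $P_0=d^{q-1}\vert_{U^-}$ is
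$P_N=d(n)^{q-1}=1$.
\end{proof}

\begin{lem}\label{lem:delta}
The matrix of the function $(g,h)\mapsto d(g^{-1}h)^{q-1}$ is invertible.
\end{lem}

\begin{proof}
Let $\kappa\in R\otimes R$ be the class of this function. For $x,y\in U^-$ put
$z_j=t_j(x^{-1}y)$. The $z_j$ vanish at $(1,1)$, so $z_j^q=0$ in $R\otimes R$ by
\eqref{eq:frob}. Lemma~\ref{lem:monomial} then gives
$\kappa=(z_1\cdots z_N)^{q-1}$, and so $z_j\kappa=0$ for all $j$.

Let $r\in k[U^-]$. As $y=x\cdot(x^{-1}y)$, the function $r(y)$ is a polynomial in
the $z_j$ and the coordinates of $x$, which reduces to $r(x)$ when all $z_j$ are
zero. Thus $r(y)-r(x)$ lies in the ideal $(z_1,\dots,z_N)$, and
\[(r\otimes1)\kappa=(1\otimes r)\kappa.\]
The column space of our matrix is $I=\{(\id\otimes\xi)(\kappa):\xi\in R^*\}$,
where $R^*$ is the dual vector space of $R$. By the last equation,
$r\cdot(\id\otimes\xi)(\kappa)=(\id\otimes\xi')(\kappa)$ with $\xi'(f)=\xi(rf)$.
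So $I$ is an ideal of $R$.

Setting $x=1$, we see that the constant term of $(\id\otimes\xi)(\kappa)$ is
$\xi\big((t_1\cdots t_N)^{q-1}\big)$, which is non-zero for suitable $\xi$. Thus
$I$ contains a unit of the local ring $R$, and $I=R$.
\end{proof}

\section{{\bf Construction of the kernel}}\label{s:kernel}

Let $V$, $Z_0$ and $Z_1$ be as in \S\S\,\ref{ss:kernels}. We finish the proof of
Theorem~\ref{thm:main} by giving a function $K$ with properties (1)--(4).

By the Nullstellensatz some $f\in k[V]$ equals $0$ on $Z_0$ and $1$ on $Z_1$. Let
$\varphi$ be the component of $f$ of weight zero for $T$. The ideals of $Z_0$ and
$Z_1$ are $T$-stable, hence sums of weight spaces. They contain $f$ and $f-1$
respectively, and therefore $\varphi$ and $\varphi-1$. So $\varphi$ is a
$T$-invariant polynomial equal to $0$ on $Z_0$ and $1$ on $Z_1$.

For $g^{-1}h\in\Omega$ put $\gamma(g,h)=g\,\pi(g^{-1}h)$. From the definition and
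from \eqref{eq:pi},
\begin{equation}\label{eq:gamma}
\gamma(ag,ah)=a\,\gamma(g,h),\qquad\gamma(gb,hb')\in\gamma(g,h)\,T
\end{equation}
for $a\in G$ and $b,b'\in B$. By Lemma~\ref{lem:d}, the function
$\varphi(\gamma(g,h)^{-1}v)$ is regular on the principal open subset
$\{d(g^{-1}h)\neq0\}$ of the affine variety $V\times G\times G$. Hence, for a
sufficiently large power $q$ of $p$,
\[K_v(g,h)=d(g^{-1}h)^{q-1}\,\varphi\big(\gamma(g,h)^{-1}v\big)\]
extends to a regular function on $V\times G\times G$. Put
$\chi(b)=\rho(b)^{q-1}$.

By density, it suffices to check identities for $K_v$ where $g^{-1}h\in\Omega$.
Property (1) follows from the first formula in \eqref{eq:gamma}. Property (2)
follows from the second, together with \eqref{eq:d} and the $T$-invariance of
$\varphi$. Finally $Z_0$ and $Z_1$ are $G$-stable, so that $K_v=0$ for $v\in Z_0$
and $K_v(g,h)=d(g^{-1}h)^{q-1}$ for $v\in Z_1$. This gives (3) and, by
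Lemma~\ref{lem:delta}, also (4). \qed

\begin{exam}
Let $p=2$, and let $SL(2)$ act by conjugation on $2\times2$ matrices $v=(v_{ij})$.
The identity matrix is fixed, and every invariant linear form vanishes on it. Take
$\varphi(v)=v_{11}$ and $q=2$. At $x=\mat10s1$ and $y=\mat10t1$ one finds
\[K_v(x,y)=-v_{21}+v_{11}t-v_{22}s+v_{12}st,\qquad
M(K_v)=\begin{pmatrix}-v_{21}&v_{11}\\-v_{22}&v_{12}\end{pmatrix}.\]
The invariant produced is $F(v)=\det v$.
\end{exam}

\end{document}
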